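\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\db}{\bar\partial_b}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}
\title[Llarull's theorem on CR manifolds]{Llarull's theorem and a sharp
energy bound on strictly pseudoconvex CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of enlarging the standard CR sphere $S^{2n+1}$ without
lowering its Tanaka--Webster scalar curvature. The Riemannian problem was
solved by Llarull. In this paper we prove the CR counterpart of his rigidity
theorem in every dimension, for maps of nonzero degree from a closed strictly
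pseudoconvex manifold. The maps need not be contact, and only their horizontal
derivatives are controlled. The spin condition is replaced by integrality of
$c_1/n$ for $n\ge2$ and by embeddability for $n=1$. As a consequence, CR
automorphisms minimize the horizontal $(2n+2)$-energy among all smooth self-maps
of the sphere of nonzero degree. The proof combines a Weitzenb\"ock-type formula
with the index of a Toeplitz operator.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A strictly pseudoconvex CR structure $J$ on a contact manifold
$(M^{2n+1},\xi)$, together with a contact form $\theta$, measures the lengths of
vectors in $\xi$ through the Levi metric $L_\theta$. Minimizing the length of
curves tangent to $\xi$ gives the Carnot--Carath\'eodory distance $d_\theta$.
The same data determine the Tanaka--Webster scalar curvature $W$ (see the
Appendix for the notation). The model is the unit sphere
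$(S^{2n+1},J_0,\theta_0)$ in $\C^{n+1}$. Its Levi metric is the restriction of
the round metric, and its curvature is $W=n(n+1)$. We ask whether a manifold with
\begin{equation}\label{W0}
W\ge n(n+1)
\end{equation}
can be larger than the model, in the sense that it admits a distance
nonincreasing map of nonzero degree onto it.

We first recall what is known. Llarull \cite{Ll} proved that a distance
nonincreasing smooth map of nonzero degree from a closed connected Riemannian
spin $m$-manifold with scalar curvature at least $m(m-1)$ to the round $S^m$ is
an isometry. His theorem was extended to other targets by Goette and Semmelmann
\cite{GS}, put in scale invariant form by Listing \cite{Li}, and proved for
Lipschitz maps in \cite{CHS}, \cite{LT}, \cite{Ba}. Gromov
\cite[Problem C]{G} has asked for further criteria for, and examples of, this
kind of rigidity in Riemannian geometry. On the CR side, the sharp results on $W$
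have centered on the Yamabe problem \cite{JL1}, \cite{JL2} and on the mass
\cite{CMY}, \cite{CC}, \cite{CCK}; see the survey \cite{C}. To our knowledge the
CR version of Llarull's theorem has been open, even when $M$ is the sphere and
the map is the identity. If the map is CR, it is a question about one conformal
factor. The difficulty lies in comparing two different CR structures.

The Riemannian theorem does not answer the question. The scalar curvature of
$L_\theta+t^2\theta\otimes\theta$ falls short of $4W$ by positive multiples of
$t^2$ and $t^{-2}|A|^2$, and (\ref{W0}) gives no bound on the torsion $A$.
Moreover, a $d_\theta$-Lipschitz map need not have a derivative in the Reeb
direction.

Throughout, $M$ is closed, connected and strictly pseudoconvex. We say that
$(M,J)$ is \textbf{admissible} if
\begin{itemize}
\item $n\ge2$ and the class $\frac1n c_1(\xi)\in H^2(M;\R)$ is integral, or
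\item $n=1$ and $(M,J)$ is CR embeddable in some $\C^N$.
\end{itemize}
For $n\ge 2$ every CR structure on a sphere is admissible, and in dimension 5 so
is every CR structure on a spin manifold. We call a continuous map
$f:M\to S^{2n+1}\subset\R^{2n+2}$ \textbf{horizontally Lipschitz} if its
distributional derivatives along $\xi$ are bounded. For such a map we set
\begin{equation}\label{density}
|\nabla_bf|^2:=\frac12\sum_{a=1}^{2n}|e_af|^2,
\end{equation}
where $\{e_a\}$ is an $L_\theta$-orthonormal frame of $\xi$. The identity map of
the model has $|\nabla_bf|^2=n$.

\begin{theorem}\label{main}
Let $(M,J,\theta)$ be an admissible pseudohermitian manifold of dimension
$2n+1$, $n\ge1$. Let $f:M\to S^{2n+1}$ be a horizontally Lipschitz map of nonzero
degree such that
\begin{equation}\label{hyp}
W\ge(n+1)|\nabla_bf|^2\quad\text{almost everywhere.}
\end{equation}
Then $W$ is a positive constant and equality holds in (\ref{hyp}). Moreover,
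there is $R\in O(2n+2)$ such that $R\circ f$ is a smooth CR diffeomorphism onto
$(S^{2n+1},J_0)$ and
\[
(R\circ f)^*\theta_0=\frac{W}{n(n+1)}\,\theta .
\]
\end{theorem}

\begin{corollary}\label{Llarull}
Let $(M,J,\theta)$ be admissible with $W\ge n(n+1)$. Let $f$ be a $1$-Lipschitz
map of nonzero degree from $(M,d_\theta)$ to the round sphere $S^{2n+1}$. Then,
up to an orthogonal transformation of the target, $f$ is an isomorphism of
$(M,J,\theta)$ onto $(S^{2n+1},J_0,\theta_0)$.
\end{corollary}

The round distance is at most $d_{\theta_0}$, so the corollary also covers maps
which do not increase Carnot--Carath\'eodory distances. Note that $f$ is not
assumed to preserve the contact structures.

Theorem \ref{main} has a CR invariant form. The energy
\[
E(f):=\int_M|\nabla_bf|^{2n+2}\,dV_\theta,\qquad
dV_\theta=\theta\wedge(d\theta)^n,
\]
does not depend on $\theta$. We compare it with the CR Yamabe constant
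$\mathcal Y(M,J)$ (see (\ref{Y})).

\begin{theorem}\label{energy}
Let $(M,J)$ be admissible and let $f:M\to S^{2n+1}$ be a smooth map of nonzero
degree. Then
\begin{equation}\label{YE}
\mathcal Y(M,J)\le(n+1)\,E(f)^{\frac1{n+1}} .
\end{equation}
Equality holds if and only if $R\circ f$ is a CR diffeomorphism onto
$(S^{2n+1},J_0)$ for some $R\in O(2n+2)$. In particular, every smooth self-map of
the standard CR sphere of nonzero degree satisfies
$E(f)\ge E(\mathrm{id})=(2\pi n)^{n+1}$.
\end{theorem}

The Riemannian analogue of the last assertion follows from a pointwise bound on
the Jacobian. No such bound is available here, since the Jacobian involves the
Reeb derivative of $f$ and the energy does not.

The proof of Theorem \ref{main} has two ingredients. The first is the formula
\begin{equation}\label{WFintro}
(n+1)\|\Box_bv\|^2=\int_MW|\db v|^2\,dV_\theta+(\text{nonnegative terms})
\end{equation}
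for sections $v$ of a line bundle $L$ with the curvature of
$(\det T^{1,0}M)^{-(n-1)/n}$ (Theorem \ref{WF}). For this exponent, the linear
combination of commutation relations which removes the Reeb derivative also
removes the Ricci tensor. If $n=2$ and $M$ is spin, the $L$-valued $(0,1)$-forms
can be taken to be the half-spinors on which Cheng and Chiu \cite{CC} observed
that the Reeb term of the Weitzenb\"ock formula vanishes; see also \cite{P},
\cite{Lei} for Dirac operators on CR manifolds. The untwisted formula, which
involves the Ricci tensor, is due to Li, Son and Wang \cite{LSW}. The case $n=1$
is due to Chanillo, Chiu and Yang \cite{CCY}, and there the sign of the remainder
is Takeuchi's theorem \cite{T}.

The second ingredient is Boutet de Monvel's index theorem \cite{B2}. It provides
a spinor-valued CR section $\sigma$ of $L$ whose Clifford product with $f$ is
orthogonal to all CR sections (Proposition \ref{kernel}). Applying $\db$ to this
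product differentiates only $f$, and only along $\xi$. The idea of playing an
index-theoretic upper bound for an eigenvalue against a Weitzenb\"ock lower bound
is used for the Dirac operator by B\"ar \cite{Ba}; such upper bounds go back to
Vafa and Witten \cite{VW}.

In Section \ref{Ex} we give examples. They show that embeddability cannot be
omitted when $n=1$, and that the exponent $2n+2$ in $E(f)$ cannot be lowered. We
do not know whether the condition on $c_1(\xi)$ is needed when $n\ge2$.

\section{The Kohn Laplacian on a line bundle}

We use a local unitary frame $\{Z_\alpha\}$ of $T^{1,0}M$. The symbols
$\nabla_\alpha,\nabla_{\bar\alpha},\nabla_0$ denote covariant derivatives along
$Z_\alpha$, $Z_{\bar\alpha}$ and the Reeb field $T$, and products of them denote
components of higher covariant derivatives. Hermitian products
$\langle\cdot,\cdot\rangle$ are linear in the first slot. We write
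$(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. All integrals are
taken with respect to $dV_\theta$. From now on $(M,J)$ is admissible.

\subsection{The line bundle $L$}

The 2-form $\sum_\alpha d\theta_\alpha{}^\alpha$ is the curvature of
$\det T^{1,0}M$. Let $n\ge2$. Since $-\frac{n-1}{n}c_1(\xi)$ is integral, there
is a Hermitian line bundle $L$ with a unitary connection of curvature
\begin{equation}\label{FL}
F^L=-\frac{n-1}{n}\sum_\alpha d\theta_\alpha{}^\alpha
\equiv-\frac{n-1}{n}\sum_{\rho,\sigma}R_{\rho\bar\sigma}\,
\theta^\rho\wedge\theta^{\bar\sigma}\mod\theta
\end{equation}
(see (\ref{Ricform})). For $n=1$ we let $L$ be the trivial bundle with the
trivial connection.

For a section $v$ of $L$, let $\db v$ be the $(0,1)$-form with components
$\nabla_{\bar\alpha}v$, and let
$\Box_bv=\db^*\db v=-\sum_\alpha\nabla_\alpha\nabla_{\bar\alpha}v$. By
(\ref{FL}) the restriction of $F^L$ to $\xi$ has type $(1,1)$. Hence
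\begin{equation}\label{sym}
\nabla_{\bar\alpha}\nabla_{\bar\beta}v=\nabla_{\bar\beta}\nabla_{\bar\alpha}v,
\end{equation}
and $\db^2=0$ on $L$-valued forms. The domain of $\db$ consists of the $L^2$
sections $v$ with $\db v\in L^2$. Smooth sections are dense in it for the graph
norm, by Friedrichs' lemma. Let $S$ be the Szeg\H o projection, that is, the
orthogonal projection onto $\ker\db$.

\begin{lemma}\label{Hodge}
The following holds for $L$ and for the trivial line bundle. The projection $S$
preserves smooth sections. There is a compact self-adjoint operator $N$ which
preserves smooth sections and satisfies $\Box_bN=N\Box_b=I-S$ on them. The
operator $\db N$ extends to a compact operator on $L^2$, and its adjoint $K$
satisfies
\begin{equation}\label{K}
K\db v=v-Sv\quad\text{for all $v$ in the domain of $\db$.}
\end{equation}
\end{lemma}

\begin{proof}
The existence of $N$ is standard. For $n\ge2$, Kohn's subelliptic estimate holds
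on $(0,1)$-forms (\cite{K1}, \cite[Ch.~8]{CS}); the coefficient bundle only adds
terms of order zero to $\db$ and $\db^*$. So the Green operator $G$ on
$(0,1)$-forms is compact and preserves smoothness, and
$S=I-\db^*G\db$, $N=\db^*G^2\db$. The operator $N=(\db^*G)(\db^*G)^*$ is compact
because $\|\db^*G\alpha\|^2\le(G\alpha,\alpha)$. For $n=1$, embeddability implies
that $\db$ has closed range \cite{K2}. Then $S$ and the partial inverse $N$ of
$\Box_b$ preserve smoothness and $N$ gains one Sobolev derivative (\cite{BG},
\cite{Hs}).

In both cases $SN=0$, so $\|\db Nu\|^2=(u,Nu)$ and $\db N$ is compact. For smooth
$v$ we have $K\db v=N\Box_bv=v-Sv$, and (\ref{K}) follows by density.
\end{proof}

\subsection{Weitzenb\"ock-type formula}

\begin{theorem}\label{WF}
Let $v$ be a smooth section of $L$. Put $\phi=\db v$, $u=\Box_bv$ and
$B_{\alpha\bar\beta}=\nabla_\alpha\phi_{\bar\beta}+\frac1n\delta_{\alpha\beta}u$.
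Then
\begin{equation}\label{WFeq}
(n+1)\|u\|^2=\int_MW|\phi|^2
+n\int_M\sum_{\alpha,\beta}|\nabla_{\bar\alpha}\phi_{\bar\beta}|^2+\mathcal P(v),
\end{equation}
where $\mathcal P(v)=\frac{n}{n-1}\|B\|^2$ for $n\ge2$, and
$\mathcal P(v)=(Pv,v)$ for $n=1$, with $P$ the CR Paneitz operator. In both cases
$\mathcal P(v)\ge0$.
\end{theorem}

\begin{proof}
The Levi form identifies $(0,1)$-forms with $(1,0)$-vectors. So (\ref{Ricci}) and
(\ref{FL}) give
\begin{equation}\label{comm}
(\nabla_\rho\nabla_{\bar\sigma}-\nabla_{\bar\sigma}\nabla_\rho)\phi_{\bar\beta}
=-i\delta_{\rho\sigma}\nabla_0\phi_{\bar\beta}
+\sum_\alpha R_{\alpha\bar\beta\rho\bar\sigma}\phi_{\bar\alpha}
-\frac{n-1}{n}R_{\rho\bar\sigma}\phi_{\bar\beta}.
\end{equation}
Set
\begin{gather*}
a=\int_M\sum|\nabla_\alpha\phi_{\bar\beta}|^2,\qquad
b=\int_M\sum|\nabla_{\bar\alpha}\phi_{\bar\beta}|^2,\\
\tau=(-i\nabla_0\phi,\phi),\qquad
r=\int_M\sum R_{\alpha\bar\beta}\langle\phi_{\bar\alpha},\phi_{\bar\beta}\rangle .
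\end{gather*}
Contract $\rho$ with $\sigma$ in (\ref{comm}), pair with $\phi_{\bar\beta}$ and
integrate by parts. This gives
\begin{equation}\label{I1}
a-b=n\tau+r-\frac{n-1}{n}\int_MW|\phi|^2 .
\end{equation}
Next contract $\rho$ with $\beta$ in (\ref{comm}), pair with $\phi_{\bar\sigma}$
and integrate by parts. Using (\ref{sym}),
$\sum_\beta\nabla_\beta\phi_{\bar\beta}=-u$ and
$\sum_\beta R_{\alpha\bar\beta\beta\bar\sigma}=R_{\alpha\bar\sigma}$, we get
\begin{equation}\label{I2}
\|u\|^2-b=\tau+\frac rn .
\end{equation}
Both $\tau$ and $r$ drop out when we subtract (\ref{I1}) from $n$ times
(\ref{I2}):
\[
n\|u\|^2-(n-1)b-a=\frac{n-1}{n}\int_MW|\phi|^2 .
\]
Since $B$ is trace-free, $a=\frac1n\|u\|^2+\|B\|^2$. For $n\ge2$ we substitute
this and multiply by $\frac n{n-1}$ to obtain (\ref{WFeq}).

Now let $n=1$. Then $B=0$ and $a=\|u\|^2$. By (\ref{fcomm}) and (\ref{P1}),
\[
-i\nabla_0\phi_{\bar1}=-iv_{0\bar1}+iA_{\bar1\bar1}v_1
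=v_{\bar11\bar1}-v_{1\bar1\bar1}+iA_{\bar1\bar1}v_1=-u_{\bar1}-P_{\bar1}v .
\]
Pairing with $v_{\bar1}$ and integrating by parts gives $\tau=-\|u\|^2+(Pv,v)$.
Substituting into (\ref{I1}) yields (\ref{WFeq}). Finally $P$ is real and
self-adjoint, so $(Pv,v)$ is the sum of the corresponding expressions for
$\operatorname{Re}v$ and $\operatorname{Im}v$. These are nonnegative by Theorem
\ref{Tak}.
\end{proof}

\subsection{The basic estimate}

We write $w:=W/(n+1)$.

\begin{proposition}\label{basic}
Let $u$ be an $L^2$ section of $L$ with $Su=0$, and let $\phi=K^*u$. Then
\begin{equation}\label{BE}
\int_Mw|\phi|^2\le\|u\|^2 .
\end{equation}
Suppose that equality holds and that $\db u=w\phi$. Then $u$ and $\phi$ are
smooth, and
\begin{equation}\label{twistor}
\nabla_{\bar\alpha}\phi_{\bar\beta}=0,\qquad
\nabla_\alpha\phi_{\bar\beta}=-\frac1n\delta_{\alpha\beta}u,\qquad
\nabla_\alpha u=\sum_\beta a_{\alpha\beta}\phi_{\bar\beta},
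\end{equation}
where the local functions $a_{\alpha\beta}$ do not depend on $u$.
\end{proposition}

\begin{proof}
By Lemma \ref{Hodge} there are smooth $u_j\to u$ in $L^2$ with $Su_j=0$. Put
$v_j=Nu_j$. Then $\Box_bv_j=u_j$ and $\db v_j=K^*u_j\to\phi$ in $L^2$. Applying
(\ref{WFeq}) to $v_j$ and letting $j\to\infty$ gives (\ref{BE}).

If equality holds, the last two terms of (\ref{WFeq}) for $v_j$ tend to zero. So
the first two equations of (\ref{twistor}) hold in the sense of distributions
(recall that $B=0$ when $n=1$). Together with $\db u=w\phi$, they give
\[
\sum_\alpha(\nabla_\alpha\nabla_{\bar\alpha}+\nabla_{\bar\alpha}\nabla_\alpha)
\phi_{\bar\beta}=-\frac1n\nabla_{\bar\beta}u=-\frac wn\phi_{\bar\beta}.
\]
The connection sublaplacian plus a smooth potential is hypoelliptic. Hence $\phi$
is smooth, and so is $u=-\sum\nabla_\alpha\phi_{\bar\alpha}$.

It remains to prove the third equation. Let $n\ge2$ and, given $\alpha$, fix
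$\beta\ne\alpha$. The second equation gives, with no summation,
\[
(\nabla_\alpha\nabla_\beta-\nabla_\beta\nabla_\alpha)\phi_{\bar\beta}
=-\frac1n\nabla_\alpha u .
\]
By (\ref{Ricci}) the left side is a curvature term, hence a linear combination of
the components of $\phi$ with coefficients independent of $u$. Let $n=1$. Then
$v=Nu$ is smooth, and (\ref{WFeq}) gives $(Pv,v)=0$. By Theorem \ref{Tak} we have
$P_1v=0$, which reads $\nabla_1u=iA_{11}\phi_{\bar1}$.
\end{proof}

\section{Toeplitz operators and the degree}

\subsection{Clifford multiplication}

Let $\Delta=\Delta^+\oplus\Delta^-$ be the complex spinor module of $\R^{2n+2}$.
We use Hermitian Clifford matrices $\gamma(x)$, and extend both $\gamma$ and the
Euclidean product $x\cdot y$ complex linearly to $\C^{2n+2}$. Thus $\gamma(x)$
interchanges $\Delta^+$ and $\Delta^-$, and
\begin{equation}\label{Cl}
\gamma(x)\gamma(y)+\gamma(y)\gamma(x)=2\,x\cdot y,\qquad
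\gamma(x)^*=\gamma(\bar x).
\end{equation}
Fix a point $o\in S^{2n+1}$. The map $x\mapsto\gamma(o)\gamma(x)|_{\Delta^+}$ from
$S^{2n+1}$ to $U(\Delta^+)$ represents a generator of $K^1(S^{2n+1})$
\cite{ABS}. For a continuous map $f:M\to S^{2n+1}$ we put
$F_f=\gamma(o)\gamma(f)|_{\Delta^+}$.

\subsection{The index}

Let $S_0$ be the Szeg\H o projection of the trivial bundle, and keep the notation
$S$ for that of $L$. They act componentwise on vector-valued sections. The
manifold $M$ is embeddable, by assumption if $n=1$ and by \cite{B1} if $n\ge2$.
Boutet de Monvel's theorem \cite{B2} says that for a continuous map
$F:M\to U(k)$, the Toeplitz operator $S_0F$ on the range of $S_0$ is Fredholm, of
index $\pm\int_M\mathrm{ch}(F)\,\mathrm{Td}(\xi)$. The class $\mathrm{ch}(F_f)$ is
the pullback of a generator of $H^{2n+1}(S^{2n+1};\mathbb Z)$. Therefore
\begin{equation}\label{ind0}
\operatorname{ind}(S_0F_f)=\pm\deg f .
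\end{equation}
We transfer this to $L$ by means of the following lemma.

\begin{lemma}\label{compact}
Let each of $L_1,L_2$ be either $L$ or the trivial line bundle, with Szeg\H o
projections $S_1,S_2$. For any smooth bundle map $h:L_1\to L_2$, the operator
$S_2h-hS_1$ is compact.
\end{lemma}

\begin{proof}
Let $K_2$ be the operator of Lemma \ref{Hodge} for $L_2$. By (\ref{K}),
$(I-S_2)hS_1=K_2(\db h)S_1$, which is compact. In the same way $(I-S_1)h^*S_2$ is
compact, and so is its adjoint $S_2h(I-S_1)$. Now use
$S_2h-hS_1=S_2h(I-S_1)-(I-S_2)hS_1$.
\end{proof}

\begin{proposition}\label{kernel}
Let $f:M\to S^{2n+1}$ be continuous and of nonzero degree. Then there is a nonzero
$L^2$ section $\sigma$ of $L\otimes\Delta^+$ or of $L\otimes\Delta^-$ such that
\begin{equation}\label{sigma}
\db\sigma=0,\qquad S(\gamma(f)\sigma)=0 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{compact} and uniform approximation, $S$ commutes with continuous
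functions modulo compact operators. So $SF_f$ is Fredholm on the range of $S$,
with parametrix $SF_f^*$, and its index depends only on the homotopy class of $f$.

To compute the index we may assume, by Hopf's theorem, that $f$ is smooth and
equal to $o$ outside a compact subset of a coordinate ball $U$. Fix a unitary
trivialization of $L$ over $U$. Put $q=F_f-I$, and choose $\chi\in C_0^\infty(U)$
with $\chi q=q$. The index in question is that of $I+SqS$ on
$L^2(L\otimes\Delta^+)$. By Lemma \ref{compact}, modulo compact operators,
\[
SqS\equiv qS=q\chi^2S\equiv qS\chi^2\equiv q\chi S_0\chi=qS_0\chi .
\]
The operator $I+qS_0\chi$ is the direct sum of the identity on sections over
$M\setminus U$ and an operator on $L^2(U)\otimes\Delta^+$ which does not involve
$L$. The same reduction applies to the trivial bundle. Hence
$\operatorname{ind}(SF_f)=\pm\deg f\ne0$ by (\ref{ind0}).

We return to the given map $f$. The operator $S\gamma(f)$, from CR sections of
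$L\otimes\Delta^+$ to CR sections of $L\otimes\Delta^-$, has nonzero index. Its
adjoint is $S\gamma(f)$ acting in the opposite direction. So one of the two has a
nontrivial kernel.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{Llarull}}

\subsection{Equality in the basic estimate}

Let $f$ be as in Theorem \ref{main}, and write $f_\alpha=Z_\alpha f$ and
$f_{\bar\alpha}=Z_{\bar\alpha}f$. These are bounded $\C^{2n+2}$-valued functions.
Almost everywhere we have $f\cdot f_\alpha=0$ and
\[
2\sum_\alpha f_\alpha\cdot f_{\bar\alpha}=|\nabla_bf|^2\le w .
\]
In particular $w\ge0$. Take $\sigma$ from Proposition \ref{kernel}, and set
\[
u=\gamma(f)\sigma,\qquad\phi=K^*u .
\]
Then $|u|=|\sigma|$ and $Su=0$. By Lemma \ref{Hodge}, $\sigma$ is an $L^2$ limit of
smooth CR sections. It follows that $u$ is in the domain of $\db$, with
\begin{equation}\label{du}
\nabla_{\bar\alpha}u=\gamma(f_{\bar\alpha})\sigma .
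\end{equation}
By (\ref{Cl}),
$|\gamma(f_{\bar\alpha})\sigma|^2+|\gamma(f_\alpha)\sigma|^2
=2(f_\alpha\cdot f_{\bar\alpha})|\sigma|^2$ for each $\alpha$. Summing over
$\alpha$, we obtain
\begin{equation}\label{pt}
|\db u|^2+\sum_\alpha|\gamma(f_\alpha)\sigma|^2=|\nabla_bf|^2|u|^2\le w|u|^2 .
\end{equation}
Hence, almost everywhere,
\begin{equation}\label{chain}
2\operatorname{Re}\langle\db u,\phi\rangle\le2|\db u||\phi|
\le2\sqrt w\,|u||\phi|\le|u|^2+w|\phi|^2 .
\end{equation}
By (\ref{K}) we have $(\db u,\phi)=(K\db u,u)=\|u\|^2$. So the left side of
(\ref{chain}) has integral $2\|u\|^2$. By (\ref{BE}), applied to each component of
$u$, the right side has integral at most $2\|u\|^2$. Thus equality holds almost
everywhere in (\ref{chain}), and it holds in (\ref{BE}) for each component.

We claim that, almost everywhere,
\begin{equation}\label{eqs}
|u|^2=w|\phi|^2,\qquad\db u=w\phi,\qquad\gamma(f_\alpha)\sigma=0 .
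\end{equation}
The first equation is equality in the last step of (\ref{chain}). Where $u\ne0$, it
shows that $w>0$ and $\phi\ne0$. The other two steps then give
$|\db u|=\sqrt w|u|=w|\phi|$ and $\db u=w\phi$, and (\ref{pt}) gives the third
equation. Where $u=0$ we have $\sigma=0$ and $w\phi=0$, and (\ref{eqs}) follows
from (\ref{du}). This proves the claim.

We can now apply Proposition \ref{basic} to each component. It shows that $u$ and
$\phi$ are smooth and satisfy (\ref{twistor}).

\subsection{Identification of the map}

\begin{lemma}\label{parallel}
We have $\sigma=\ell\otimes\psi$, where $\ell$ is a smooth section of $L$ of constant
nonzero length and $\psi$ is a constant unit spinor in $\Delta^+$ or $\Delta^-$.
The function $w$ is a positive constant, $f$ is smooth, and
\begin{equation}\label{conf}
\gamma(f_\alpha)\psi=0,\qquad
2f_\alpha\cdot f_{\bar\beta}=\frac wn\,\delta_{\alpha\beta}.
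\end{equation}
\end{lemma}

\begin{proof}
Since $f\cdot f_\alpha=0$, equations (\ref{Cl}) and (\ref{eqs}) give
\begin{equation}\label{ann}
\gamma(f_\alpha)u=-\gamma(f)\gamma(f_\alpha)\sigma=0 .
\end{equation}
Hence
$w\langle\phi_{\bar\beta},u\rangle=\langle\gamma(f_{\bar\beta})\sigma,u\rangle
=\langle\sigma,\gamma(f_\beta)u\rangle=0$. As $u$ vanishes wherever $w$ does, we get
\begin{equation}\label{orth}
\langle\phi_{\bar\beta},u\rangle=0\quad\text{on }M .
\end{equation}
Apply $\nabla_{\bar\alpha}$ to (\ref{orth}). The first equation of (\ref{twistor})
shows that $\nabla_\alpha u$ is orthogonal to every $\phi_{\bar\beta}$. The third
shows that it lies in their span. So $\nabla_\alpha u=0$.

Now $\sigma=\gamma(f)u$, and therefore $\nabla_\alpha\sigma=\gamma(f_\alpha)u=0$ by
(\ref{ann}). We also have $\nabla_{\bar\alpha}\sigma=0$. Thus $\sigma$ is smooth, by
hypoellipticity, and parallel along curves tangent to $\xi$. Any two points of $M$
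are joined by such a curve, and the connection is trivial on the factor $\Delta$.
Hence $\sigma=\ell\otimes\psi$ as stated. The real linear map
$x\mapsto\gamma(x)\psi$ is injective and $u=\ell\otimes\gamma(f)\psi$ is smooth. So
$f$ is smooth, and the first equation of (\ref{conf}) follows from (\ref{eqs}).

By (\ref{twistor}) and (\ref{orth}),
$Z_\alpha|\phi|^2=-\frac1n\langle u,\phi_{\bar\alpha}\rangle=0$. So $|\phi|$ is
constant. Since $|u|=|\ell|$ is a nonzero constant, (\ref{eqs}) shows that $w$ is a
positive constant.

Finally apply $\nabla_\alpha$ to (\ref{orth}). Using (\ref{twistor}) and
(\ref{eqs}), we find
$w\langle\phi_{\bar\beta},\phi_{\bar\alpha}\rangle=\frac1n\delta_{\alpha\beta}|u|^2$.
On the other hand, (\ref{du}), (\ref{eqs}) and (\ref{Cl}) give
\[
w^2\langle\phi_{\bar\beta},\phi_{\bar\alpha}\rangle
=\langle\gamma(f_\alpha)\gamma(f_{\bar\beta})\sigma,\sigma\rangle
=2(f_\alpha\cdot f_{\bar\beta})|u|^2 .
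\]
Comparing the two gives the second equation of (\ref{conf}).
\end{proof}

\begin{lemma}\label{pure}
Let $V=\{x\in\C^{2n+2}:\gamma(x)\psi=0\}$. There is an orthonormal basis
$x_0,y_0,\dots,x_n,y_n$ of $\R^{2n+2}$ such that $V$ is spanned by the vectors
$x_j-iy_j$, $0\le j\le n$.
\end{lemma}

\begin{proof}
By (\ref{Cl}) the space $V$ is isotropic, so $\dim V\le n+1$. Fix $p\in M$. By
(\ref{conf}), the vectors $f_\alpha(p)$ lie in $V$ and are positive multiples of
$x_\alpha-iy_\alpha$ for some orthonormal vectors $x_1,y_1,\dots,x_n,y_n$. Complete
these to an orthonormal basis by $x_0,y_0$.

The operators $\epsilon_j=i\gamma(x_j)\gamma(y_j)$ are commuting involutions, and
$x_j-iy_j\in V$ if and only if $\epsilon_j\psi=\psi$. This holds for $j\ge1$. The
product $\epsilon_0\cdots\epsilon_n$ acts as a sign on each of $\Delta^\pm$, so
$\epsilon_0\psi=\pm\psi$. After replacing $y_0$ by $-y_0$ if necessary, we have
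$x_0-iy_0\in V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{parallel}, $W$ is a positive constant and $|\nabla_bf|^2=w$. Let
$R\in O(2n+2)$ take the basis of Lemma \ref{pure} to the standard basis of
$\C^{n+1}=\R^{2n+2}$, so that $RV$ is the space of $(1,0)$-vectors. Put
$g=R\circ f$. By (\ref{conf}), $f_\alpha\in V$ at every point of $M$. So
$g_*Z_\alpha$ has type $(1,0)$, which means that $g$ is a CR map into the sphere.

In particular $g^*\theta_0=\lambda\theta$ for some function $\lambda$. For a
$(1,0)$-vector $X$ tangent to the sphere, $d\theta_0(X,\bar X)=2i\,X\cdot\bar X$.
Evaluating $g^*d\theta_0$ on $(Z_1,Z_{\bar1})$ and using (\ref{conf}), we get
\[
\lambda=2f_1\cdot f_{\bar1}=\frac wn=\frac{W}{n(n+1)}>0 .
\]
Thus $g^*dV_{\theta_0}=\lambda^{n+1}dV_\theta$ vanishes nowhere, and $g$ is a
covering map. The sphere is simply connected, so $g$ is a diffeomorphism.
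\end{proof}

\begin{proof}[Proof of Corollary \ref{Llarull}]
The map $f$ is continuous, and it is $1$-Lipschitz along the integral curves of each
$e_a$. So it is horizontally Lipschitz, with $|e_af|\le1$ almost everywhere. By
(\ref{density}), $(n+1)|\nabla_bf|^2\le n(n+1)\le W$. Theorem \ref{main} applies, and
equality in (\ref{hyp}) forces $W=n(n+1)$. Hence $(R\circ f)^*\theta_0=\theta$.
\end{proof}

\section{Proof of Theorem \ref{energy}}

We change the contact form by a first eigenfunction, as Hijazi \cite{Hi} did with
Riemannian metrics. For a smooth map $f:M\to S^{2n+1}$, put
\[
\mathcal L_f:=\Big(2+\frac2n\Big)\Delta_b+W-(n+1)|\nabla_bf|^2 ,
\]
and let $\mu$ be the lowest eigenvalue of $\mathcal L_f$. By subellipticity and the
strong maximum principle, $\mu$ has a smooth positive eigenfunction $\varphi$, and it
is the only eigenvalue with this property.

\begin{proposition}\label{spectral}
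If $\deg f\ne0$, then $\mu\le0$. Moreover, $\mu=0$ if and only if $R\circ f$ is a CR
diffeomorphism onto $(S^{2n+1},J_0)$ for some $R\in O(2n+2)$.
\end{proposition}

\begin{proof}
Let $h>0$ be smooth and let $\hat\theta=h^{2/n}\theta$. Then
$|\hat\nabla_bf|^2=h^{-2/n}|\nabla_bf|^2$, and (\ref{law}) gives
\begin{equation}\label{change}
\hat W-(n+1)|\hat\nabla_bf|^2=h^{-1-\frac2n}\mathcal L_fh .
\end{equation}
Suppose $\mu\ge0$, and take $h=\varphi$. Then $\hat\theta$ satisfies (\ref{hyp}). By
Theorem \ref{main}, the left side of (\ref{change}) vanishes and some $R\circ f$ is a
CR diffeomorphism. In particular $\mu=0$.

Conversely, suppose that $R\circ f$ is a CR diffeomorphism. Define $h$ by
$\hat\theta=(R\circ f)^*\theta_0$. Then (\ref{change}) gives $\mathcal L_fh=0$, so
$\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
Normalize $\varphi$ by $\int_M\varphi^{2+2/n}=1$. By (\ref{Y}) and H\"older's
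inequality,
\[
\mathcal Y(M,J)\le\mu\|\varphi\|^2+(n+1)\int_M|\nabla_bf|^2\varphi^2
\le\mu\|\varphi\|^2+(n+1)E(f)^{\frac1{n+1}} .
\]
Proposition \ref{spectral} now gives (\ref{YE}). If equality holds in (\ref{YE}),
then $\mu=0$ and some $R\circ f$ is a CR diffeomorphism.

Conversely, let $R\circ f$ be a CR diffeomorphism. The model has volume
$(2\pi)^{n+1}$, so $E(f)=E(\mathrm{id})=(2\pi n)^{n+1}$. By Jerison and Lee
\cite{JL2}, the infimum defining $\mathcal Y(S^{2n+1},J_0)$ is attained by
$\theta_0$, and hence equals $2\pi n(n+1)$. So equality holds in (\ref{YE}). The last
assertion of the theorem is (\ref{YE}) for the standard sphere.
\end{proof}

\section{Examples}\label{Ex}

\textbf{Example 1} (admissible manifolds). Let $n\ge2$. Then $(M,J)$ is admissible
whenever $c_1(\xi)$ vanishes in real cohomology. This covers all $M$ with $b_2(M)=0$.
It covers all closed strictly pseudoconvex hypersurfaces of $\C^{n+1}$, since the
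holomorphic volume form trivializes their canonical bundle. It also covers all
pseudo-Einstein manifolds \cite{Le}. If $n=2$ and $M$ is spin, then $c_1(\xi)$
reduces to $w_2(M)=0$ modulo 2, so $M$ is admissible. In dimension 3, the boundary of
any strictly pseudoconvex domain in a Stein surface is admissible.

\medskip

\textbf{Example 2} (Rossi spheres). On $(S^3,\theta_0)$ let
$Z=\bar z_2\partial_{z_1}-\bar z_1\partial_{z_2}$. For $0<t<1$ let $J_t$ be the CR
structure with unitary frame $Z_1=(Z+t\bar Z)/\sqrt{1-t^2}$. From $[Z,\bar Z]=-iT$
and $[T,Z]=-2iZ$ we get
\[
[Z_1,Z_{\bar1}]=-iT,\qquad
[T,Z_1]=-2i\,\frac{1+t^2}{1-t^2}Z_1+\frac{4it}{1-t^2}Z_{\bar1}.
\]
So the torsion is nonzero, and $\theta_1{}^1=-2i\frac{1+t^2}{1-t^2}\theta_0$. Let $f$
be the identity map. Since $Zf\cdot Zf=0$ and $Zf\cdot\bar Zf=\frac12$, we find
\[
W=2\,\frac{1+t^2}{1-t^2}=2|\nabla_bf|^2 .
\]
Thus (\ref{hyp}) holds. The conclusion of Theorem \ref{main} fails, because it would
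force the torsion to vanish. Hence embeddability cannot be omitted from Theorem
\ref{main}. We also recover the well-known fact that the Rossi spheres are not
embeddable.

\medskip

\textbf{Example 3} (the exponent). By Theorem \ref{energy} and H\"older's inequality,
the identity minimizes $\int|\nabla_bf|^p\,dV_{\theta_0}$ among smooth self-maps of
the standard sphere of nonzero degree for every $p\ge2n+2$. This fails for
$0<p<2n+2$. Indeed, let $f_s$ be the CR automorphism which corresponds, under the
Cayley transform, to the Heisenberg dilation by $s$. Then $E(f_s)$ is constant, while
$|\nabla_bf_s|\to0$ locally uniformly away from one point as $s\to\infty$. By
H\"older's inequality, $\int|\nabla_bf_s|^p\,dV_{\theta_0}\to0$.

\section{Appendix: Notation and facts from pseudohermitian geometry}

Our conventions are those of \cite{We} and \cite{Le}. The bundle
$T^{1,0}M\subset\xi\otimes\C$ is the $i$-eigenbundle of $J$, and it is assumed to be
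closed under brackets. The Levi metric is $L_\theta(X,Y)=\frac12d\theta(X,JY)$. The
Reeb field is defined by $\theta(T)=1$ and $d\theta(T,\cdot)=0$. If $\{e_a\}$ is
orthonormal with $e_{n+\alpha}=Je_\alpha$, then
$Z_\alpha=\frac12(e_\alpha-ie_{n+\alpha})$ is a unitary frame. The coframe dual to
$\{Z_\alpha,Z_{\bar\alpha},T\}$ satisfies
$d\theta=i\sum\theta^\alpha\wedge\theta^{\bar\alpha}$. On the sphere, $\theta_0$ is the
restriction of $i\bar\partial|z|^2$.

The Tanaka--Webster connection $\nabla Z_\alpha=\sum\theta_\alpha{}^\beta\otimes Z_\beta$,
$\nabla T=0$, and the torsion $A_{\alpha\beta}=A_{\beta\alpha}$ are determined by
\[
d\theta^\beta=\sum_\alpha\big(\theta^\alpha\wedge\theta_\alpha{}^\beta
+A_{\bar\beta\bar\alpha}\,\theta\wedge\theta^{\bar\alpha}\big),\qquad
\theta_\alpha{}^\beta+\overline{\theta_\beta{}^\alpha}=0 .
\]
Its curvature $\Theta$ has components defined by
$\Theta(Z_\rho,Z_{\bar\sigma})Z_\alpha=\sum_\beta R_{\alpha\bar\beta\rho\bar\sigma}Z_\beta$.
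They are symmetric in $\alpha,\rho$ and in $\beta,\sigma$. We put
$R_{\rho\bar\sigma}=\sum_\alpha R_{\alpha\bar\alpha\rho\bar\sigma}$ and
$W=\sum_\rho R_{\rho\bar\rho}$. Then
\begin{equation}\label{Ricform}
\sum_\alpha d\theta_\alpha{}^\alpha\equiv
\sum_{\rho,\sigma}R_{\rho\bar\sigma}\,\theta^\rho\wedge\theta^{\bar\sigma}\mod\theta .
\end{equation}
On sections of any bundle with a connection of curvature $\Theta$, we have
\begin{equation}\label{Ricci}
\begin{split}
\nabla_\rho\nabla_{\bar\sigma}-\nabla_{\bar\sigma}\nabla_\rho
&=-i\delta_{\rho\sigma}\nabla_0+\Theta(Z_\rho,Z_{\bar\sigma}),\\
\nabla_\rho\nabla_\sigma-\nabla_\sigma\nabla_\rho&=\Theta(Z_\rho,Z_\sigma),
\end{split}
\end{equation}
together with the conjugate relations. Divergences of horizontal vector fields have
integral zero with respect to $dV_\theta$. For a function $v$ we also denote covariant
derivatives by subscripts, as in $v_{\alpha\bar\beta}=\nabla_{\bar\beta}\nabla_\alpha v$.

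The sublaplacian is
$\Delta_bv=-\sum_\alpha(v_{\alpha\bar\alpha}+v_{\bar\alpha\alpha})$. For real $v$ we
have $|\nabla_bv|^2=2\sum|v_\alpha|^2$, in agreement with (\ref{density}). The contact
form $\hat\theta=h^{2/n}\theta$ has scalar curvature \cite{JL1}
\begin{equation}\label{law}
\hat W=h^{-1-\frac2n}\Big(\big(2+\tfrac2n\big)\Delta_bh+Wh\Big).
\end{equation}
The CR Yamabe constant is
\begin{equation}\label{Y}
\mathcal Y(M,J)=\inf_{0<h\in C^\infty(M)}
\frac{\int_M\big((2+\frac2n)|\nabla_bh|^2+Wh^2\big)dV_\theta}
{\big(\int_Mh^{2+2/n}\,dV_\theta\big)^{n/(n+1)}} .
\end{equation}

Finally let $n=1$. Functions satisfy
\begin{equation}\label{fcomm}
v_{1\bar1}-v_{\bar11}=iv_0,\qquad v_{0\bar1}-v_{\bar10}=A_{\bar1\bar1}v_1 .
\end{equation}
Put
\begin{equation}\label{P1}
P_1v=v_{\bar111}+iA_{11}v_{\bar1},\qquad
P_{\bar1}v=v_{1\bar1\bar1}-iA_{\bar1\bar1}v_1 .
\end{equation}
The CR Paneitz operator $Pv=\nabla_{\bar1}P_1v=\nabla_1P_{\bar1}v$ is real and formally
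self-adjoint. CR pluriharmonic functions are annihilated by $P_1$ \cite{Le}.

\begin{theorem}[Takeuchi \cite{T}]\label{Tak}
On a closed embeddable strictly pseudoconvex CR $3$-manifold, $(Pv,v)\ge0$ for every
smooth real function $v$. If equality holds, then $v$ is CR pluriharmonic, and hence
$P_1v=0$.
\end{theorem}

\end{document}
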